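\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Central units and the classification of $2$-blocks with abelian defect groups of rank $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eaton and Livesey classifying, up to Morita equivalence over a discrete valuation ring, the $2$-blocks with abelian defect groups of rank at most $4$. The main step uses generalized decomposition numbers to construct central units of finite order, which turn an extension of $2$-power index into a tensor product with a group algebra.
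\end{abstract}

\section{Introduction}

Let $(K,\cO,k)$ be a $2$-modular system in which $k$ is algebraically closed and $K$ is large enough for the groups considered. The $2$-blocks of quasisimple groups with abelian defect groups were described in~\cite{ekks}. This led to lists of Morita equivalence classes for abelian defect groups of rank at most three in~\cite{el18} and~\cite{wzz}, for elementary abelian defect groups of order $16$ and $32$ in~\cite{ea19} and~\cite{ar}, and for freely acting cyclic inertial quotients in~\cite{mck} and~\cite{am}. Eaton and Livesey~\cite{el} then treated all abelian defect groups of rank at most four. More recently, blocks whose abelian defect groups have no direct factor of order $2$ were shown to be inertial in~\cite{zz}, inertial quotients of prime order were studied in~\cite{zhzh}, and the hyperfocal subalgebras of blocks with Klein four hyperfocal subgroup were classified in~\cite{hzz}. These results overlap with some cases of the theorem of~\cite{el}, but we know of no other proof of the whole of it. Our purpose is to give a simpler one.

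The difficulty lies in passing from a normal subgroup to the whole group. For index two, the proof in~\cite{el} combines a perfect isometry of Watanabe~\cite{wa05}, a determination of all perfect self-isometries of $\cO(A_4\times P)$, graded Morita theory, and a separate extension theorem from~\cite{wzz}. We replace all of these by one calculation with generalized decomposition numbers, which shows that the fixed points of the inertial quotient on the defect group embed in the centre of the block. For odd index, the proof in~\cite{el} enumerates crossed products using the Picard groups computed in~\cite{el20} and~\cite{liv}. We show that only one extension, of index three, has to be identified, and that it respects the tensor decomposition. Finally, parts (a) and (b)(iv) of the theorem are quoted in~\cite{el} from~\cite{mck} and~\cite{am}. Here they come out of the same argument as the rest.

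Let $D$ be an abelian $2$-group of rank at most $4$ and let $E\leq\Aut(D)$ have odd order. Then $D=Q\times R$, where $Q=[D,E]$ and $R=C_D(E)$. Since $E$ embeds in $GL_4(2)$, it has one of the types in Table~\ref{types}, which are named as in~\cite{el}. We write $G_n$ for the Frobenius group $(C_{2^n})^2\rtimes C_3$. A block is \emph{inertial} if it is basic Morita equivalent to a block with normal defect group.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
Rank of $Q$ & Type of $E$\\
\hline
$0$ & $1$\\
$2$ & $(C_3)_1$\\
$3$ & $C_7$, \ $C_7\rtimes C_3$\\
$4$ & $(C_3)_2$, \ $C_5$, \ $C_{15}$, \ $C_3\times C_3$\\
\hline
\end{tabular}
\caption{Types of inertial quotient}
\label{types}
\end{table}

\begin{theorem}[Eaton and Livesey]
\label{main}
Let $G$ be a finite group and let $B$ be a block of $\cO G$ with abelian defect group $D$ of rank at most $4$ and inertial quotient $E$. Put $R=C_D(E)$.
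\begin{enumerate}[(a)]
\item If $E$ has type $1$, $(C_3)_2$ or $C_5$, then $B$ is inertial.
\item
\begin{enumerate}[(i)]
\item If $E$ has type $(C_3)_1$, then $B$ is Morita equivalent to $\cO(D\rtimes E)$ or $B_0(\cO(A_5\times R))$.
\item If $E$ has type $C_7$, then $B$ is Morita equivalent to $\cO(D\rtimes E)$ or $B_0(\cO(SL_2(8)\times R))$.
\item If $E$ has type $C_7\rtimes C_3$, then $B$ is Morita equivalent to $\cO(D\rtimes E)$, $B_0(\cO(\Aut(SL_2(8))\times R))$ or $B_0(\cO(J_1\times R))$.
\item If $E$ has type $C_{15}$, then $B$ is inertial or is basic Morita equivalent to $B_0(\cO SL_2(16))$.
\item If $E$ has type $C_3\times C_3$, then we may write $D\rtimes E\cong G_m\times G_n$ so that $B$ is Morita equivalent to $\cO(G_m\times G_n)$, $B_0(\cO(A_5\times G_n))$, $B_0(\cO(A_5\times A_5))$ or a nonprincipal block of $D\rtimes 3_+^{1+2}$, where $3_+^{1+2}$ acts through its quotient $E$.
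\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
(i) We keep the outer framework of~\cite{el}: the passage to reduced blocks, the layer, and a normal series in the subgroup acting by inner automorphisms. As there, we quote~\cite{ekks} (and so the classification of finite simple groups), the results of Puig and Zhou on inertial blocks, and the known equivalences for Klein four defect groups, the Ree groups and $Co_3$. No result of~\cite{el} is used. The only Picard groups needed are those in Proposition~\ref{pic}, which come from~\cite{bkl}.

(ii) Homogeneous central units were constructed over $k$ in~\cite{kk} and over $\cO$ in~\cite{el19}. The additional point here is that they can be chosen to form a finite group. The link between central units and generalized decomposition numbers goes back at least to~\cite{ro}. Our use of the $*$-construction is an exceptional character argument in the tradition of~\cite{pu-us} and~\cite{wa05}.
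\end{remark}

Section~\ref{background} collects what we need about blocks. In Section~\ref{units} we find the central units of $2$-power order in some explicit algebras. Extensions of $2$-power index are treated in Section~\ref{twopower}, and extensions with solvable quotient in Section~\ref{extensions}. Theorem~\ref{main} is proved in Section~\ref{mainproof}.

\section{Notation and background}
\label{background}

\subsection{Morita equivalence}

Our general reference is~\cite{lin}. Blocks are $\cO$-algebras, $1_B$ is the identity of $B$, and tensor products are over $\cO$. A Morita equivalence preserves the centre, the order of the defect groups and the heights of characters. A basic Morita equivalence, and in particular a source algebra equivalence, also preserves the defect group together with the action of the inertial quotient.

Call a block \emph{listed} if it satisfies the conclusion of Theorem~\ref{main}. This property is invariant under basic Morita equivalence. By~\cite{ku85} an inertial block is Morita equivalent to a twisted group algebra of $D\rtimes E$, given by a class in $H^2(E,k^\times)$. For $E$ in Table~\ref{types} this group is trivial unless $E\cong C_3\times C_3$, when its two nontrivial elements give the nonprincipal blocks of $D\rtimes 3_+^{1+2}$. Hence inertial blocks with abelian defect groups of rank at most $4$ are listed.

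\subsection{Subpairs and inertial quotients}

Let $B$ be a block of $\cO G$ with abelian defect group $D$, and fix a maximal $B$-subpair $(D,B_D)$. The inertial quotient is $E=E_B=N_G(D,B_D)/C_G(D)$. It has odd order, it controls fusion of subpairs, and it is trivial exactly when $B$ is nilpotent. Write $Q=[D,E]$ and $R=C_D(E)$. Passing to a dominated block of a central quotient of $G$ changes none of $E$, $Q$ and $l(B)$.

For $x\in D$ let $B_x$ be the block of $C_G(x)$ determined by $B_D$. It has defect group $D$ and inertial quotient $C_E(x)$. Let $U$ be a set of representatives for the $E$-orbits on $Q\setminus\{1\}$. The conjugacy classes of $B$-subsections are represented by the $(r,B_r)$ and $(ur,B_{ur})$ with $r\in R$ and $u\in U$.

\begin{lemma}
\label{count}
Suppose that $D$ has rank at most $4$, that $k(B)=|D|$ and that $l(B)\leq 3$. Then either $E=1$, or $|Q|=4$ and $l(B)=3$.
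\end{lemma}

\begin{proof}
By a theorem of Watanabe~\cite{wa91}, valid for all blocks with abelian defect groups, $l(B_r)=l(B)$ for $r\in R$. It follows that every block of type $(C_3)_1$ has three simple modules: passing repeatedly to $C_G(r)/\langle r\rangle$ reduces this to the known case of defect group $(C_{2^n})^2$, for which see~\cite[Theorem 8.1]{sa}. For $u\in U$ the group $C_E(u)$ is trivial or of type $(C_3)_1$, so $l(B_{ur})=|C_E(u)|$. Counting over subsections gives $k(B)=|R|(l(B)+\sum_{u\in U}|C_E(u)|)$, while $|D|=|R|(1+\sum_{u\in U}[E:C_E(u)])$. Hence
\[
\sum_{u\in U}\bigl([E:C_E(u)]-|C_E(u)|\bigr)=l(B)-1\leq 2 .
\]
A regular orbit contributes $|E|-1$. Other orbits occur only for $C_7\rtimes C_3$, where they contribute $4$, and for $C_3\times C_3$, where they contribute $0$ but there is also a regular orbit. So if $E\neq1$, then $|E|=3$, $|U|=1$ and $l(B)=3$.
\end{proof}

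\subsection{Blocks and normal subgroups}

The results of this subsection are known. We include proofs where they are short.

\begin{lemma}
\label{ND}
Let $N\lhd G$ and let $B$ be a block of $\cO G$ with abelian defect group $D$, covering a $G$-stable block $b$ of $\cO N$. Then $\cO(ND)1_b$ is a block with defect group $D$. If $E$ is its inertial quotient, then $[D,E]\leq N$, and restriction to $D\cap N$ identifies $E$ with $E_b$.
\end{lemma}

\begin{proof}
The group $P=D\cap N$ is a defect group of $b$. As $ND/N$ is a $2$-group, $\cO(ND)1_b$ is a block with defect groups of order $|P|[ND:N]=|D|$. Also $\Br_D(1_b)\neq0$, because $1_B1_b=1_B$. This proves the first statement, and we may assume that $G=ND$.

Now $G/N$ is abelian, so $[D,E]\leq P$ and $E$ acts faithfully on $P$. Let $(P,B_P)\leq(D,B_D)$. The block $B_P$ of $C_G(P)=C_N(P)D$ has defect group $D$, so it has the same identity as a block $b_P$ of $C_N(P)$, and $(P,b_P)$ is a maximal $b$-subpair. The group $N_G(P,B_P)=N_N(P,b_P)D$ induces $E_b$ on $P$. By control of fusion it also induces $E$.
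\end{proof}

A block $B$ of $\cO G$ is \emph{quasiprimitive} if it covers only one block of each normal subgroup $N$. We then speak of \emph{the block of $N$}. If also $G/N$ is solvable, then $DN/N$ is a Sylow $2$-subgroup of $G/N$, as one sees by following defect groups along a chief series (see~\cite[Lemma 2.4]{ar}). A quasiprimitive block is \emph{reduced} if every normal subgroup whose block is nilpotent lies in $O_2(G)Z(G)$. By the Fong--Reynolds and K\"ulshammer--Puig reductions, every block is basic Morita equivalent to a reduced block~\cite[Proposition 6.1]{ae}.

Let $b$ be a $G$-stable block of $N\lhd G$ with basic algebra $\Gamma=fbf$. Each $g\in G$ can be multiplied by a unit of $b$ so as to centralize $f$, and this defines a homomorphism $G/N\rightarrow\Out(\Gamma)$. Its kernel is $G[b]/N$, where $G[b]$ consists of the elements acting on $b$ by inner automorphisms.

\begin{proposition}[\cite{da}, \cite{ku90}]
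\label{inner}
Let $B$ be a quasiprimitive block of $\cO G$, and let $N\leq M$ be normal subgroups with blocks $b$ and $c$. Suppose that $M\leq G[b]$ and that $[M:N]$ is odd.
\begin{enumerate}[(i)]
\item The blocks $b$ and $c$ are source algebra equivalent, and they give the same homomorphism from $G$ to the outer automorphism group of their basic algebra. In particular $G[c]=G[b]$.
\item If $M=G[b]$, then $\cO H1_c$ is a block whenever $M\leq H\leq G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The centralizer of $b$ in $\cO M1_b$ is a twisted group algebra of $M/N$ over $Z(b)$. We have $Z(b)^\times\cong k^\times\times(1+J(Z(b)))$, and the second factor is uniquely divisible by odd integers. So the cocycle $\gamma$ may be taken to have values in $\cO^\times$, and $\cO M1_b=b\otimes\cO_\gamma(M/N)$. Hence $c=b\otimes S$ for a matrix algebra $S$ centralizing $N$, which gives the source algebra equivalence. By the Skolem--Noether theorem in $Z(b)\otimes S$, each $g\in G$ acts on $b\otimes S$ as $g\otimes1$, up to an inner automorphism. This proves (i). Part (ii) follows from~\cite[3.5]{da}, by which the block idempotents of $\cO H$ covering $c$ lie in $\cO H[c]$.
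\end{proof}

\begin{theorem}[\cite{zh}]
\label{zhou}
A block covering an inertial block of a normal subgroup of odd index is inertial.
\end{theorem}

\subsection{Blocks of quasisimple groups}

By~\cite{cekl}, a block with Klein four defect groups is source algebra equivalent to $\cO(C_2\times C_2)$, $\cO A_4$ or $B_0(\cO A_5)$.

\begin{proposition}[\cite{ekks}]
\label{qs}
Let $b$ be a non-nilpotent block of a quasisimple group $L$ with abelian defect group $P$ of rank at most $4$, and put $Q=[P,E_b]$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $L\cong SL_2(16)$, $b$ is principal and $P=Q\cong(C_2)^4$;
\item $P=Q\cong(C_2)^3$, and either $L\cong Co_3$ or $b$ is the principal block of $SL_2(8)$, $J_1$ or a simple group ${}^2G_2(q)$;
\item $b$ is inertial and $E_b$ is abelian;
\item $|Q|=4$ and $b$ is Morita equivalent to the principal block of $A_4\times V$ or $A_5\times V$, for an abelian $2$-group $V$.
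\end{enumerate}
\end{proposition}

\begin{proof}
Apart from (i) and (ii), \cite[Theorem 6.1]{ekks} leaves two possibilities. The first is that $b$ is covered by a nilpotent block of a group containing $L$ as a normal subgroup. Then (iii) holds by~\cite[Theorem 3.13 and Corollary 4.3]{pu11}. The second is that $b$ is Morita equivalent to the tensor product of some $\cO V$ and a block with Klein four defect groups. Then $k(b)=|P|$ and $l(b)\leq3$, so (iv) holds by Lemma~\ref{count}.
\end{proof}

\subsection{Picard groups}

Let $E$ be a group of odd prime order acting on an abelian $2$-group $Q=[Q,E]\neq1$, so that $Q\rtimes E$ is a Frobenius group. A \emph{model} for $(Q,E)$ is either the basic algebra $\cO(Q\rtimes E)$ or, when $|Q|=4$, the basic algebra of $B_0(\cO A_5)$. The Picard group of a basic algebra is its outer automorphism group.

\begin{proposition}[{\cite[Theorem 1.5 and Proposition 4.3]{bkl}}]
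\label{pic}
The Picard group of $B_0(\cO A_5)$ has order $2$, and
\[
\Out(\cO(Q\rtimes E))\cong\Hom(E,\cO^\times)\rtimes N_{\Aut(Q)}(E)/E ,
\]
where a character $\lambda$ of $E$ acts by $h\mapsto\lambda(h)h$ and the second factor acts by group automorphisms.
\end{proposition}

Write $\tau$ for the automorphism of $\cO G_n$ given by a nontrivial character of $C_3$. The odd part of $|\Aut((C_{2^n})^2)|$ is $3$, so the elements of odd order in $\Out(\cO G_n)$ are the powers of $\tau$. For the skew group algebra we have
\begin{equation}
\label{matrix}
\cO G_n\rtimes\langle\tau\rangle\cong\Mat_3(\cO Q),\qquad Q=(C_{2^n})^2,
\end{equation}
since the three primitive idempotents of $\cO\langle\tau\rangle$ centralize $Q$ and are permuted regularly by $G_n/Q$.

\section{Preliminaries on central units}
\label{units}

Let $\zeta\in\cO$ be a root of unity of order $2^{s+1}$. Only one prime of $\ZZ[\zeta]$ lies over $2$, so
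\begin{equation}
\label{integral}
\cO\cap\ZZ[\zeta,\tfrac12]=\ZZ[\zeta].
\end{equation}
For $a=\sum_{0\leq i<2^s}a_i\zeta^i\in\ZZ[\zeta]$, the mean of $|a|^2$ over the complex embeddings of $\ZZ[\zeta]$ is the integer $\nu(a)=\sum_i a_i^2$. If $\nu(a)=1$, then $a$ is a root of unity. If $a\in\cO^\times$, then $\nu(a)$ is odd, because $\zeta\equiv1$ modulo $J(\cO)$. Note also that distinct roots of unity of $2$-power order are not congruent modulo $4$, since their difference divides $2$.

Let $\Lambda$ be a model for $(Q,E)$. Its \emph{special} characters are the linear characters if $\Lambda=\cO(Q\rtimes E)$, and all four irreducible characters otherwise. There are at least $|E|$ of them, and they have height zero.

\begin{lemma}
\label{torsion}
\begin{enumerate}[(i)]
\item The central characters $Z(\Lambda)\rightarrow\cO$ of the special characters agree modulo $|Q|$.
\item If $V$ is an abelian $2$-group, then every central unit of $2$-power order in $\Lambda\otimes\cO V$ is a scalar multiple of an element of $V$.
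\end{enumerate}
\end{lemma}

\begin{proof}
(i) The linear characters of $Q\rtimes E$ agree on $Q$, and every class outside $Q$ has length $|Q|$. For $A_5$ the four central characters take the values $15,-5,-5,3$ on the class sum of the involutions, and values divisible by $4$ on the other nontrivial class sums.

(ii) Let $z$ be such a unit and let $\mu\in\Irr(V)$. By (i) the roots of unity $\omega_{\psi\otimes\mu}(z)$, with $\psi$ special, are congruent modulo $4$, and so are equal. In the case of $A_5$ it follows that $z\in\cO V$. In the other case $z\in\cO(Q\times V)$, since $KQ$ contains the idempotent of each nonlinear character of $Q\rtimes E$ as well as the sum of the idempotents of the linear ones.

We finish with the argument of Higman~\cite{hi}. Write $z=\sum_gc_gg$ in the group algebra of the abelian $2$-group just found. By Fourier inversion and (\ref{integral}), the $c_g$ lie in some $\ZZ[\zeta]$ and satisfy $\sum_gc_g\overline{c_g}=1$. Hence $\sum_g\nu(c_g)=1$, and $z=c_gg$ for a single $g$. As $z$ is central, $g\in V$.
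\end{proof}

\section{Normal subgroups of $2$-power index}
\label{twopower}

In this section $B$ is a block of $\cO G$ with abelian defect group $D=Q\times R$, of any rank, whose inertial quotient $E$ has prime order $e$. We assume that $G=ND$ with $N\lhd G$, and that $B$ covers a $G$-stable block $b$ of $\cO N$. Thus $B$ is graded by $G/N$ with identity component $b$, and $Q\leq N$ by Lemma~\ref{ND}.

For $x\in D\setminus R$ the block $B_x$ is nilpotent. It has a single Brauer character $\varphi_x$, with Cartan invariant $|D|$. For $\chi\in\ZZ\Irr(B)$ write $\chi[x]$ for the generalized decomposition number $d^x_{\chi\varphi_x}$. It lies in $\ZZ[\zeta]$, where $\zeta$ has order $|D|$. For $u,u'\in U$ and $r\in R$ the orthogonality relations give
\begin{equation}
\label{orth}
\sum_{\chi\in\Irr(B)}\chi[ur]\,\overline{\chi[u'r]}=|D|\,\delta_{uu'} .
\end{equation}
Since $(x,B_x)$ is a major subsection, $\chi[x]\in\cO^\times$ whenever $\chi\in\Irr(B)$ has height zero~\cite[(5H)]{br}.

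Let $\eta$ be an $E$-stable generalized character of $D$. By~\cite{bp}, multiplying the generalized decomposition numbers of $\chi$ at each $(x,B_x)$ by $\eta(x)$ gives an element $\chi*\eta$ of $\ZZ\Irr(B)$. We inflate characters of $Q$ and of $R$ to $D$. In particular $\Irr(R)$ permutes $\Irr(B)$, preserving degrees. If $\eta$ vanishes on $R$, then
\begin{equation}
\label{star}
\langle\psi,\chi*\eta\rangle=\frac1{|D|}\sum_{r\in R}\sum_{u\in U}\psi[ur]\,\overline{\chi[ur]\,\eta(ur)}\qquad(\psi,\chi\in\ZZ\Irr(B)).
\end{equation}

\begin{lemma}
\label{graded}
For $x\in D\setminus R$ the element $t_x=\Tr_{C_G(x)}^G(x1_{B_x})$ is a unit of $Z(B)$ lying in $xb$, and
\begin{equation}
\label{omega}
\omega_\chi(t_x)=[G:C_G(x)]\,\varphi_x(1)\,\frac{\chi[x]}{\chi(1)}\qquad(\chi\in\Irr(B)).
\end{equation}
Consequently no $\chi[x]$ is zero, $\Irr(R)$ acts freely on $\Irr(B)$, every irreducible character of $b$ extends to $G$, and $G=G[b]$.
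\end{lemma}

\begin{proof}
Brauer's second main theorem gives (\ref{omega}) and shows that $t_x\in B$. The idempotent $1_{B_x}$ is supported on elements of odd order and $G/N$ is an abelian $2$-group, so $t_x\in xb$. As $\varphi_x$ has height zero, (\ref{omega}) is a unit of $\cO$ when $\chi$ has height zero. Since $Z(B)$ is local, $t_x$ is a unit.

So $\chi[x]\neq0$ for all $\chi\in\Irr(B)$, and the action is free because $(\chi*\mu)[ur]=\mu(r)\chi[ur]$. Every coset of $N$ meets $D\setminus R$, so every homogeneous component of $B$ contains a central unit. This gives the last two statements.
\end{proof}

\begin{proposition}
\label{central}
Suppose that $b$ has $e$ irreducible characters of height zero whose central characters agree modulo $|Q|$. Then there is a homomorphism $r\mapsto z_r$ from $R$ to $Z(B)^\times$ such that $z_r\in rb$ for all $r$, and $z_r$ is a scalar only for $r=1$.
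\end{proposition}

\begin{proof}
Let $\chi_1,\ldots,\chi_e\in\Irr(B)$ extend the given characters. They have height zero, and they lie in distinct $\Irr(R)$-orbits. Indeed, suppose that $\chi_i=\chi_j*\mu$. For $r\in R\cap N$ and $u\in U$ we have $t_{ur}\in Z(b)$, so (\ref{omega}) gives $\mu(r)\equiv1$ modulo $4$, and $\mu(r)=1$. Thus $\mu$ is trivial on $D\cap N$, so $\chi_i$ and $\chi_j$ agree on $N$ and $i=j$.

\medskip
\emph{Step 1. For fixed $r\in R$, the matrix $Y=(\chi_j[ur])_{j,u}$ has rank one and its entries are roots of unity.}

Enlarge $Y$ to the matrix $X=(\chi[ur])_{\chi,u}$ with one row for each $\Irr(R)$-orbit on $\Irr(B)$. The terms of (\ref{orth}) are constant on orbits, so $X^*X=|Q|I$ under every complex embedding of $\ZZ[\zeta]$. Now $X$ has at least three rows and no zero entry. So the columns of a $2\times2$ submatrix have length less than $|Q|^{1/2}$, and its determinant has absolute value less than $|Q|$.

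On the other hand $t_{ur}t_{u'r}^{-1}\in Z(b)$. By (\ref{omega}) and the hypothesis, the class of the unit $\chi_j[ur]/\chi_j[u'r]$ modulo $|Q|$ is independent of $j$. Hence each $2\times2$ minor of $Y$ is divisible by $|Q|$ in $\cO$, and so in $\ZZ[\zeta]$ by (\ref{integral}). The quotient is an algebraic integer whose conjugates all have absolute value less than $1$. It is therefore zero, and $Y$ has rank one.

It follows that the trace of $Y^*Y$ equals its largest eigenvalue, which is at most $|Q|$. Taking the mean over all embeddings gives
\[
\sum_{j=1}^e\sum_{u\in U}\nu(\chi_j[ur])\leq|Q| .
\]
The left side is a sum of $e|U|=|Q|-1$ odd positive integers, so each of them is $1$.

\medskip
\emph{Step 2. The remaining characters.}

Put $\chi=\chi_1$. By Step 1 we have $\chi_j[ur]=\rho_j(r)\chi[ur]$ for functions $\rho_j$ on $R$ whose values are roots of unity. Let $\eta_1,\ldots,\eta_m$ be the sums over the $E$-orbits on $\Irr(Q)\setminus\{1\}$. Each $\eta_i-e$ vanishes on $R$, and orthogonality in $Q$ gives
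\[
\sum_{u\in U}(\eta_i(u)-e)=-|Q|,\qquad
\sum_{u\in U}(\eta_{i'}(u)-e)\overline{(\eta_i(u)-e)}=|Q|(\delta_{ii'}+e).
\]
Put $\beta_i=\chi*(\eta_i-e)$. Since every $\chi[ur]$ is a root of unity, (\ref{star}) yields, for $\mu\in\Irr(R)$,
\begin{equation}
\label{products}
\langle\chi_j*\mu,\beta_i\rangle=-\langle\mu\rho_j,1\rangle_R,\qquad
\langle\beta_{i'}*\mu,\beta_i\rangle=\delta_{\mu1}(\delta_{ii'}+e).
\end{equation}
These numbers are integers, so $\rho_j$ is a generalized character of $R$, and it has norm $1$. Replacing each $\chi_j$ with $j>1$ by a suitable $\pm\chi_j*\mu$, we may assume that $\rho_j=1$ for all $j$.

Now put $\theta_i=\beta_i+\chi_1+\cdots+\chi_e$. By (\ref{products}) the generalized characters $\chi_j*\mu$ and $\theta_i*\mu$ are orthonormal, so up to sign they are distinct elements of $\Irr(B)$. They satisfy
\begin{equation}
\label{values}
(\chi_j*\mu)[ur]=\mu(r)\chi[ur],\qquad(\theta_i*\mu)[ur]=\eta_i(u)\mu(r)\chi[ur].
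\end{equation}
Their contribution to (\ref{orth}) for $u=u'$ is $|R|(e+\sum_i|\eta_i(u)|^2)$, which is $|D|$ by column orthogonality in $Q\rtimes E$. Every element of $\Irr(B)$ makes a nonzero contribution, so there are no others.

\medskip
\emph{Step 3. The units.}

Fix $u\in U$, and let $z_r$ be the scalar multiple of $t_{ur}t_u^{-1}$ with $\omega_\chi(z_r)=1$. It is a unit of $Z(B)$ lying in $rb$. By (\ref{omega}) and (\ref{values}), we have $\omega_\psi(z_r)=\mu(r)$ whenever $\psi\in\Irr(B)$ is $\pm\chi_j*\mu$ or $\pm\theta_i*\mu$. Hence $r\mapsto z_r$ is a homomorphism. As every $\mu$ occurs, $z_r$ is not a scalar for $r\neq1$.
\end{proof}

\begin{theorem}
\label{split}
Let $\Lambda$ be a model for $(Q,E)$. If $b$ is Morita equivalent to $\Lambda\otimes\cO V$ for an abelian $2$-group $V$, then $B$ is Morita equivalent to $\Lambda\otimes\cO R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{torsion}(i), Proposition~\ref{central} applies to the characters of $b$ corresponding to the $\psi\otimes1_V$ with $\psi$ special. Identify a basic algebra $fbf$ of $b$ with $\Lambda\otimes\cO V$, and put $R_0=R\cap N$. Comparing defects gives $|V|=|R_0|$. By Lemma~\ref{torsion}(ii), the $z_rf$ with $r\in R_0$ are scalar multiples of elements of $V$. They are distinct modulo scalars, so all elements of $V$ occur, and $fbf=\bigoplus_{r\in R_0}\Lambda z_r$. As $G/N\cong R/R_0$ and $z_r$ is a unit in $rb$, it follows that
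\[
fBf=\bigoplus_{r\in R}\Lambda z_r\cong\Lambda\otimes\cO R .
\]
Finally $bfb=b$, so $BfB=B$ and $fBf$ is Morita equivalent to $B$.
\end{proof}

\section{Extensions of blocks}
\label{extensions}

We first show that, in a reduced block, an extension of odd index is measured by the inertial quotients. Related comparisons are made in~\cite[4.11, 4.12]{mck} and~\cite{zhzh}.

\begin{lemma}
\label{top}
Let $B$ be a reduced block of $\cO G$ with abelian defect group $D$, and let $c$ be the block of a normal subgroup $M$ of odd index. Suppose that $G[c]=M$ and that $E_c$ has prime order $e$. Then $E_c\lhd E_B$ and $E_B/E_c\cong G/M$.
\end{lemma}

\begin{proof}
Let $(D,c_D)$ be a maximal $c$-subpair, and put $T=N_G(D,c_D)$ and $C=C_T(D)$. By the Frattini argument $G=MT$, so $MC\lhd G$. Let $MC\leq H\leq G$. By the Harris--Kn\"orr~\cite{hk} and Fong--Reynolds correspondences, the blocks of $H$ covering $c$ correspond to the blocks of $T\cap H$ covering $c_D$. These in turn correspond to the orbits of $(T\cap H)/C$ on the blocks of $C$ covering $c_D$, and the inertial quotients are the stabilizers. Taking $H=G$, we see that it suffices to prove $C=C_M(D)$, for then $E_B=T/C$ and $E_c=(T\cap M)/C$.

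The group $C$ fixes the local point of $D$ on $c$ determined by $c_D$. It therefore maps to $\Out_D(A)$, the group of automorphisms of a source algebra $A$ fixing $D$ pointwise, modulo conjugation by $(A^D)^\times$. The kernel lies in $G[c]=M$, and $\Out_D(A)$ embeds in $\Hom(E_c,k^\times)$ by~\cite[14.9]{pu88}. So $[C:C_M(D)]$ divides $e$.

Suppose that this index is $e$. The Brauer character of $c_D$ has $e$ extensions to $C$. The blocks containing them have central defect group $D$, so they are distinct. Only one block of $MC$ covers $c$, by Proposition~\ref{inner}(ii). Hence $(T\cap MC)/C\cong E_c$ permutes these $e$ blocks regularly, and the block of $MC$ is nilpotent. As $B$ is reduced, $M\leq O_2(G)Z(G)$, contrary to $E_c\neq1$.
\end{proof}

The next lemma is an elementary case of the crossed product method of~\cite{ku95}.

\begin{lemma}
\label{skew}
Let $M\lhd G$ have index $3$, let $c$ be a $G$-stable block of $\cO M$ with basic algebra $\Gamma$, and let $g\in G\setminus M$. The class of $g$ in $\Out(\Gamma)$ contains an automorphism $\sigma$ with $\sigma^3=1$. For every such $\sigma$, the algebra $\cO G1_c$ is Morita equivalent to the skew group algebra $\Gamma\rtimes_\sigma C_3$.
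\end{lemma}

\begin{proof}
Write $\Gamma=fcf$. Then $f\cO Gf=\Gamma\oplus\Gamma w\oplus\Gamma w^2$, where $w$ is a unit of degree $gM$ which may be chosen to induce any given automorphism in the class of $g$. The commutative subalgebra $\cO[w^3]$ of $\Gamma$ is a product of complete local rings with residue field $k$. By Hensel's lemma it contains a cube root $v$ of $w^3$, and $(wv^{-1})^3=f$. This gives the first statement. If $w$ induces $\sigma$ and $\sigma^3=1$, then $w^3$ and $v$ are central in $\Gamma$, so $wv^{-1}$ also induces $\sigma$. This gives the second.
\end{proof}

\begin{lemma}
\label{diagonal}
Let $\Lambda$ be a model, $R$ an abelian $2$-group and $\Gamma=\Lambda\otimes\cO R$. Every $\sigma\in\Aut(\Gamma)$ with $\sigma^3=1$ is conjugate to some $\sigma_0\otimes\alpha$, where $\sigma_0\in\Aut(\Lambda)$, $\alpha\in\Aut(R)$ and $\sigma_0^3=\alpha^3=1$.
\end{lemma}

\begin{proof}
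By Lemma~\ref{torsion}(ii) the central units of $2$-power order form a group $W\times R$, where $W\leq\cO^\times$. The number of complements to $W$ in this group is $|\Hom(R,W)|$, a power of $2$, so $\sigma$ stabilizes one of them. After conjugating by an automorphism $r\mapsto\lambda(r)r$ with $\lambda\in\Hom(R,W)$, we may assume that $\sigma$ restricts to an automorphism $\alpha$ of $R$. Let $I$ be the augmentation ideal of $\cO R$, let $\sigma_0$ be the automorphism induced on $\Gamma/I\Gamma=\Lambda$, and put $\sigma'=\sigma_0\otimes\alpha$.

For $n\geq1$ let $F_n$ be the group of $\cO R$-algebra automorphisms of $\Gamma$ which are trivial modulo $I^n\Gamma$. It is normalized by $\sigma'$, and $\sigma\in F_1\sigma'$. The map $\gamma\mapsto\gamma-1$ embeds $F_n/F_{n+1}$ in the additive group $\Hom_\cO(\Lambda,I^n\Gamma/I^{n+1}\Gamma)$, which is annihilated by $|R|$. Hence $H^1(C_3,F_n/F_{n+1})=0$. Since $\sigma^3=\sigma'^3=1$, it follows that if $\sigma\in F_n\sigma'$, then an $F_n$-conjugate of $\sigma$ lies in $F_{n+1}\sigma'$. The powers of $I$ tend to zero $2$-adically, so the product of the successive conjugating elements converges. Its limit conjugates $\sigma$ to $\sigma'$.
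\end{proof}

\begin{proposition}
\label{solvable}
Let $B$ be a reduced block of $\cO G$ with abelian defect group $D$ of rank at most $4$, and let $b$ be the block of a normal subgroup $N$ with $G/N$ solvable. Suppose that $E_b$ has type $(C_3)_1$ or $C_7$, and put $Q=[D\cap N,E_b]$. If $b$ is Morita equivalent to $\Lambda\otimes\cO V$, with $\Lambda$ a model for $(Q,E_b)$ and $V$ an abelian $2$-group, then $B$ is listed.
\end{proposition}

\begin{proof}
Lemmas~\ref{ND} and~\ref{graded}, applied to $ND$, show that $D\leq G[b]$. Let $N_1/N=O_{2'}(G[b]/N)$ and $N_2=N_1D$. The solvable group $G[b]/N$ has the abelian Sylow $2$-subgroup $DN/N$, so $N_2/N=O_{2',2}(G[b]/N)$. Thus $N_2$ is normal in $G$, and it has odd index. Let $b_2$ be its block, put $M=G[b_2]$, and let $c$ be the block of $M$.

Apply Proposition~\ref{inner} to $N\leq N_1$, then Lemma~\ref{ND} and Theorem~\ref{split} to $N_1\leq N_2$, and then Proposition~\ref{inner} to $N_2\leq M$. We find that $E_c$ may be identified with $E_b$, that $D=Q\times R$ with $R=C_D(E_c)$, that $c$ has basic algebra $\Lambda\otimes\cO R$, and that $G[c]=M$ and $B=\cO G1_c$. If $G=M$, then $B$ is listed under (b)(i) or (b)(ii).

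Suppose that $G\neq M$. By Lemma~\ref{top} and Table~\ref{types} we have $[G:M]=3$, and $(E_c,E_B)$ has type $(C_7,C_7\rtimes C_3)$ or $((C_3)_1,C_3\times C_3)$. By Lemmas~\ref{skew} and~\ref{diagonal}, $B$ is Morita equivalent to
\[
(\Lambda\otimes\cO R)\rtimes_{\sigma_0\otimes\alpha}C_3 ,
\]
where $\sigma_0\otimes\alpha$ is not inner. We may conjugate $\sigma_0$ and $\alpha$, or invert both. By Lemma~\ref{skew} we may also replace $\sigma_0$ by any automorphism of order dividing $3$ in its outer class.

Suppose that $E_c\cong C_7$. Then $R$ is cyclic, so $\alpha=1$ and $\sigma_0$ is not inner. The odd part of $|\Aut(Q)|$ is $21$. So by Proposition~\ref{pic} a Sylow $3$-subgroup of $\Out(\Lambda)$ has order $3$ and is induced by $E_B$. Hence $B$ is Morita equivalent to $\cO(D\rtimes E_B)$.

Suppose that $E_c\cong C_3$. Then $D\rtimes E_B\cong(Q\rtimes C_3)\times(R\rtimes C_3)$, with $R\rtimes C_3\cong G_n$ for some $n$. By Proposition~\ref{pic} we may assume that $\sigma_0=1$, or that $\Lambda=\cO(Q\rtimes C_3)$ and $\sigma_0=\tau$. If $\alpha=1$, then $\sigma_0=\tau$, and $B$ is Morita equivalent to $\cO D$ by (\ref{matrix}). This contradicts Lemma~\ref{count}. So $\alpha$ generates a Sylow $3$-subgroup of $\Aut(R)$. If $\sigma_0=1$, we obtain $\Lambda\otimes\cO G_n$. If $\sigma_0=\tau$, then a generator of $E_c$ and a generator of the new $C_3$ have as commutator a scalar of order $3$. They generate $3_+^{1+2}$, and we obtain a nonprincipal block of $D\rtimes3_+^{1+2}$. In both cases $B$ is listed under (b)(v).
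\end{proof}

\section{Proof of the main theorem}
\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $B$ is reduced. Let $N=L_1\cdots L_t$ be the product of the components of $G$. Then $F^*(G)=NO_2(G)Z(G)$ and $O_2(G)\leq D$. If $t=0$, then $D\leq C_G(F^*(G))\leq F^*(G)$, so $D\lhd G$ and $B$ is inertial. Assume that $t\geq1$.

Let $b$ be the block of $N$, let $b_i$ be the block of $L_i$ that it covers, and put $Q=[D\cap N,E_b]$. Since $N$ is a central quotient of $L_1\times\cdots\times L_t$, we have $E_b=E_{b_1}\times\cdots\times E_{b_t}$ and $Q=Q_1\times\cdots\times Q_t$, where $Q_i=[D\cap L_i,E_{b_i}]$. The $L_i$ with $b_i$ nilpotent generate a normal subgroup whose block is nilpotent, so there are none. Hence each $Q_i$ has rank at least $2$, and $t\leq2$.

As $O_2(G)$ centralizes $N$, it meets $Q$ trivially. So it has rank at most $2$, and $\Aut(O_2(G))$ is solvable. The kernel of the action of $C_G(N)$ on $O_2(G)$ is $Z(F^*(G))$, so $C_G(N)$ is solvable. So is $\Out(N)$, by Schreier's conjecture. Therefore $G/N$ is solvable, with Sylow $2$-subgroup $DN/N$.

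\medskip
\emph{Case 1: $Q$ has rank $4$.} By Lemma~\ref{ND}, $Q$ is a direct factor of $D$. Hence $D=Q$ and $[G:N]$ is odd. If $b$ is inertial, then so is $B$, by Theorem~\ref{zhou}. Assume that $b$ is not inertial.

If $t=1$, then $N\cong SL_2(16)$ and $b$ is principal, by Proposition~\ref{qs}. As $|\Out(N)|=4$, we have $G=N\times C_G(N)$ with $|C_G(N)|$ odd. So $B$ is source algebra equivalent to $b$, and is listed under (b)(iv).

Let $t=2$. The group $Z(N)$ has odd order, since $C_D(E_b)=1$. So $b\cong b_1\otimes b_2$, and $b_i$ has defect group $Q_i$ of rank $2$. By Proposition~\ref{qs} and~\cite{cekl}, each $b_i$ is inertial or Morita equivalent to $B_0(\cO A_5)$, so its basic algebra $\Lambda_i$ is a model. They are not both inertial, and we may assume that $b_1$ is Morita equivalent to $B_0(\cO A_5)$. As $[G:N]$ is odd, $G$ normalizes each $L_i$, and by Proposition~\ref{pic} its image in $\Out(\Lambda_1\otimes\Lambda_2)$ is trivial or generated by $1\otimes\tau$.

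We apply Proposition~\ref{inner} with $M=G[b]$. If the image is trivial, then $B$ is source algebra equivalent to $b$, and is listed under (b)(v). Otherwise $[G:M]=3$, and by Lemma~\ref{skew} and (\ref{matrix}) the block $B$ is Morita equivalent to $B_0(\cO(A_5\times Q_2))$. Lemma~\ref{count} then gives $|[D,E]|=4$. So $E$ has type $(C_3)_1$ and $C_D(E)\cong Q_2$, and $B$ is listed under (b)(i).

\medskip
\emph{Case 2: $Q$ has rank $2$ or $3$.} Then $N$ is quasisimple. In cases (iii) and (iv) of Proposition~\ref{qs}, $E_b$ has type $(C_3)_1$ or $C_7$, and $B$ is listed by Proposition~\ref{solvable}.

In the remaining case (ii), $N$ is simple and $\Out(N)$ is cyclic of odd order. Since $Q\times(D\cap C_G(N))\leq D$, the block of $C_G(N)$ has cyclic defect groups, and so is nilpotent. Hence $C_G(N)=O_2(G)Z(G)$ with $O_2(G)$ cyclic. As $[G:NC_G(N)]$ is odd, $O_2(G)$ is central. Thus $G/N$ is cyclic modulo a central subgroup, and so is abelian. It follows that $G=G_0\times O_2(G)$, where $G_0/N$ is abelian of odd order. It suffices to show that the block $B'$ of $G_0$, which has defect group $Q$, is listed under (b)(ii) or (b)(iii).

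If $N\cong Co_3$, then $\Out(N)=1$, so $B'$ is source algebra equivalent to $b$. By~\cite{kmn} this block has type $C_7\rtimes C_3$ and is Morita equivalent to $B_0(\cO\Aut(SL_2(8)))$.

Otherwise $b$ is principal, so $B'$ contains a linear character of $G_0/N$. Multiplying by its inverse and factoring out $C_{G_0}(N)$, we may assume that $B'$ is principal and $N\leq G_0\leq\Aut(N)$. The groups $SL_2(8)$, $\Aut(SL_2(8))$ and $J_1$ appear in the theorem with their types. Finally let $N\cong{}^2G_2(q)$. Here $E_b\cong C_7\rtimes C_3$ is a maximal subgroup of odd order in $\Aut(Q)$, so $E_{B'}=E_b$ and $G_0=NC_{G_0}(Q)$. By Alperin's theorem on principal blocks~\cite{al} we have $B'\cong b$ (see also~\cite[Proposition 3.1]{ea16}). By~\cite[Example 3.3]{ok}, $b$ is Morita equivalent to $B_0(\cO\Aut(SL_2(8)))$. So $B$ is listed in every case.
\end{proof}

\end{document}
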